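\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{bm}
\usepackage{amssymb}
\usepackage{mathtools}
\newcommand{\den}{\mathrm{den}}
\newcommand{\spn}{\mathrm{sp}}

\begin{document}

\title{Exact stability criterion and spin-driven decay of superfluid flow in the $S=1$ Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically when a polar superfluid flow in the antiferromagnetic $S=1$ Bose-Hubbard model is dynamically stable within the time-dependent Gutzwiller approximation. The dynamical phase diagram of this model has been drawn from the maximum of the current. We replace that rule by a single-site inequality that covers density and spin modes at all wave vectors, for any interaction strength and filling $n$. The current maximum is shown to be the exact threshold near every continuous Mott transition at integer filling. It fails at every noninteger $n>1$ when the repulsion is strong and the spin-dependent interaction is weak, because a spin mode becomes unstable earlier. For infinite repulsion and $1<n\le4/3$ we obtain the complete phase boundary in closed form. At finite repulsion we find a new parity effect: the spin and density thresholds coincide on the edges of even Mott lobes and split on those of odd lobes, where the spin mode can come first for $^{23}$Na. Finally, we show that a resonance at finite wave number makes the critical momentum arbitrarily small just below $n=2$.
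\end{abstract}

\maketitle

\section{Introduction}

A condensate moving through an optical lattice becomes dynamically unstable above a critical momentum, where an excitation frequency turns complex \cite{wu,smerzi,fallani}. For spinless bosons, Altman, Polkovnikov, and co-workers followed this threshold from weak coupling to the Mott transition with the Gutzwiller approximation \cite{altman,polkov}, and their prediction was confirmed experimentally \cite{mun}. The threshold has also been obtained from numerical excitation spectra \cite{saito}. In the mean-field quantum phase model it was found analytically to coincide with the maximum of the current \cite{buonsante}.

Internal degrees of freedom supply further modes that can grow. Two-component flows were analyzed at weak coupling in Ref.~\cite{ruostekoski}. Hui {\it et al.} treated strong spin-independent interactions and found the same diagram for mass currents as in the spinless case \cite{hui}. For the $S=1$ Bose-Hubbard model (BHM) \cite{demler,tsuchiya,kimura}, Asaoka {\it et al.} computed dynamical phase diagrams and showed that they depend on the parity of the filling \cite{asaoka}. They located the boundary at the maximum of the current, a rule that we call the current criterion. Yamashika {\it et al.} subsequently derived separate thresholds for density and spin modes from a Ginzburg-Landau equation \cite{yamashika}. Their formulas apply at long wavelengths near the Mott transition at even filling.

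Three questions remain. First, what is the stability condition when all modes and wave vectors are included? Second, can a spin mode destroy a pure mass current while the current is still increasing? Third, how does the answer depend on the parity of the filling?

In this paper we answer these questions within the Gutzwiller theory used in Ref.~\cite{asaoka}. We first reduce the stability problem to an inequality on one site. We then solve it at strong coupling, where a spin instability sets the phase boundary over a finite range of parameters. Next we treat finite interactions near the even and odd Mott lobes. Finally, we describe the growing modulations and a resonance that no long-wavelength criterion detects. All results are analytical, and the numbers quoted are evaluations of the formulas derived here.

\section{Model and Method}\label{sec:MM}

In terms of the Cartesian spin components $\hat{\bm a}=(\hat a_x,\hat a_y,\hat a_z)$, the $S=1$ BHM reads
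\begin{align}
{\cal H}&=-t\sum_{\langle i,j\rangle}\bigl(\hat{\bm a}_i^\dagger\cdot\hat{\bm a}_j+\mathrm{H.c.}\bigr)+\sum_i\hat h_i,\\
\hat h&=\frac{U_0}{2}\hat n(\hat n-1)+\frac{U_2}{2}(\hat{\bm S}^2-2\hat n)-\mu\hat n .
\end{align}
Here $\hat{\bm S}^2=\hat n(\hat n+1)-\hat A^\dagger\hat A$ with $\hat A=\hat a_x^2+\hat a_y^2+\hat a_z^2$. We take $t,U_0,U_2>0$ and an infinite hypercubic lattice of dimension $d\ge2$. The number of atoms per site is cut off at an arbitrarily large value, so that all single-site matrices are finite.

A polar flow with momentum $0<p<\pi/2$ along the first axis is the product state $\prod_j e^{ipj_1\hat n_j}|0\rangle_j$, where $|0\rangle$ is the nondegenerate ground state of
\begin{equation}
H=\hat h-\phi(\hat a_z+\hat a_z^\dagger)-E_0,\qquad H|0\rangle=0 .
\end{equation}
Self-consistency requires
\begin{equation}
\phi=\epsilon\psi,\quad \psi=\langle0|\hat a_z|0\rangle>0,\quad \epsilon=2t\bar d,\quad \bar d=d-1+\cos p ,
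\end{equation}
and $\mu$ fixes the filling $n$. Other orientations of the polar state follow by a spin rotation. In the Cartesian Fock basis the off-diagonal elements of $H$ are nonpositive, a property exploited in Ref.~\cite{katsura}. Moreover, $H$ is irreducible in each sector with given parities of $n_x$ and $n_y$. By the Perron-Frobenius theorem, $|0\rangle$, which has $S_z=0$, has positive components throughout the even-even sector.

We linearize the Gutzwiller equations in the usual way \cite{krutitsky,shinozaki,natu}. We add to $|0\rangle_j$ the vector $\xi e^{i\theta}+\eta^*e^{-i\theta^*}$, where $\xi,\eta\perp|0\rangle$ and $e^{i\theta}$ is a plane wave with wave vector $\bm q$ and frequency $\omega$. The flow is called stable if all $\omega$ are real.

The problem separates into channels. The {\it density channel} consists of the $S_z=0$ states orthogonal to $|0\rangle$, and there we set $\hat c=\hat a_z$. The {\it spin channel} consists of the states with odd $n_x$ and even $n_y$, and there $\hat c=\hat a_x$. It has an identical copy with $x\leftrightarrow y$. All other local states leave the order parameter unchanged and oscillate at real frequencies.

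Let $\Pi=1-|0\rangle\langle0|$, $V_+=\Pi\hat c^\dagger|0\rangle$, and $V_-=\Pi\hat c|0\rangle$. In either channel
\begin{align}
\omega\xi&=H\xi-\epsilon_+\psi_+V_+-\epsilon_-\psi_-V_- ,\nonumber\\
-\omega\eta&=H\eta-\epsilon_+\psi_+V_--\epsilon_-\psi_-V_+ ,\label{bdg}
\end{align}
where $\psi_\pm=V_\pm\cdot\xi+V_\mp\cdot\eta$, $\epsilon_\pm=\epsilon(1-a\pm b)$, and
\begin{equation}
\bar d\,a=\cos p\,(1-\cos q_1)+\sum_{i\ge2}(1-\cos q_i),\qquad \bar d\,b=-\sin p\sin q_1 .
\end{equation}
Equation (\ref{bdg}) expresses the stationarity of ${\cal M}-\omega{\cal N}$, with the real quadratic forms
\begin{equation}
{\cal M}=\xi\cdot H\xi+\eta\cdot H\eta-\epsilon_+\psi_+^2-\epsilon_-\psi_-^2,\qquad {\cal N}=\xi\cdot\xi-\eta\cdot\eta .
\end{equation}

The broken symmetries bring both channels to the same form. We define
\begin{equation}
G=V_+\mp V_-,\quad F=V_+\pm V_-,\quad X=\frac{\xi\mp\eta}{\sqrt2},\quad P=\frac{\xi\pm\eta}{\sqrt2},
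\end{equation}
with upper signs for density and lower signs for spin. The corresponding generators are $\hat L=\hat n-n$ and $\hat L=\hat a_x^\dagger\hat a_z-\hat a_z^\dagger\hat a_x$. Both commute with $\hat h$, and their commutators with the boson operators give $H\hat L|0\rangle=\phi G$ and $G\cdot\hat L|0\rangle=\psi$. Hence
\begin{equation}
X_0=\frac{\hat L|0\rangle}{\sqrt{\phi\psi}}\quad\text{satisfies}\quad HX_0=\sqrt\epsilon\,G,\qquad X_0\cdot HX_0=1 .
\end{equation}
We introduce the single-site quantities
\begin{equation}
\tau=\sqrt\epsilon\,F\cdot P,\quad Q=X_0\cdot P,\quad K=P\cdot HP-\tau^2,\quad R=P\cdot H^{-1}P-Q^2 .
\end{equation}
Writing $X=gX_0+X_\perp$ with $X_\perp\cdot HX_0=0$, we obtain
\begin{equation}
{\cal M}=X_\perp\cdot HX_\perp+K+a(g^2+\tau^2)-2bg\tau,\qquad {\cal N}=2(gQ+X_\perp\cdot P).\label{MN}
\end{equation}

Three static responses will be needed:
\begin{equation}
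\chi_{11}=\epsilon F\cdot H^{-1}F,\quad \chi_{12}=\sqrt\epsilon\,F\cdot H^{-1}X_0,\quad \chi_{22}=X_0\cdot H^{-1}X_0 .
\end{equation}
The form $K$ is positive definite exactly when $\chi_{11}<1$. This always holds in the spin channel. There $1-\chi_{11}=4\epsilon V_+\cdot H^{-1}V_-$, the vectors $V_\pm$ are nonnegative and nonzero, and $H^{-1}$ has positive entries.

If $K$ has a negative direction in the density channel, the flow is unstable. Indeed, for small transverse $\bm q$ the values of $\omega^2$ are the eigenvalues of the product of the $X$ and $P$ blocks of ${\cal M}$. The first block is positive definite and the second has a negative eigenvalue, so one $\omega^2$ is negative. We therefore concentrate on $K>0$.

We split $P=P_\parallel+QP_*$, where $P_*$ minimizes $K$ at $Q=1$. Then
\begin{equation}
K=K(P_\parallel)+\kappa Q^2,\qquad \tau=\tau(P_\parallel)+\lambda Q,\qquad s\equiv\max_{Q=0}\frac{\tau^2}{K},\label{split}
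\end{equation}
which defines $\kappa>0$, $\lambda$, and $s\ge0$. Carrying out the two constrained extremizations gives
\begin{equation}
\frac{s}{1+s}=\max_{Q=0}\frac{\tau^2}{P\cdot HP}=\chi_{11}-\frac{\chi_{12}^2}{\chi_{22}},\qquad \lambda=(1+s)\frac{\chi_{12}}{\chi_{22}} .\label{schi}
\end{equation}
We write $s_\den$ and $s_\spn$ for the values of $s$ in the two channels.

\section{Results and Discussion}

\subsection{Stability of superfluid flow}

We describe the flow by the two numbers
\begin{equation}
\sigma=\frac{\bar d\cos p}{2\sin^2p},\qquad k=\frac{\bar d}{2\sin p},\qquad k^2-\sigma=\frac{(d-1)^2-\cos^2p}{4\sin^2p}\ge\frac14 .\label{sk}
\end{equation}
Let $Y=K+Q^2/R$, with $Y=\infty$ when $R=0$. Stability is decided by the inequality
\begin{equation}
\tau^2<\sigma Y(1+\tau^2)+k^2Y^2 .\label{crit}
\end{equation}
For any channel with $K>0$ we prove the following.
\begin{enumerate}
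\item[(i)] If Eq.~(\ref{crit}) holds for all real $P\neq0$, the channel is stable at every $\bm q$.
\item[(ii)] If $\sigma<s$, the channel is unstable at long wavelengths.
\item[(iii)] If Eq.~(\ref{crit}) is strictly reversed for some $P$, the channel is unstable. In the density channel this assumes the absence of an accidental degeneracy specified below. No later result relies on that assumption.
\end{enumerate}

For (i) we use Finsler's lemma \cite{finsler}: if a real quadratic form ${\cal M}$ is positive on all nonzero vectors with ${\cal N}=0$, then ${\cal M}-\omega_0{\cal N}$ is positive definite for some real $\omega_0$. The two forms can then be diagonalized simultaneously, so all frequencies are real.

Take $\bm q\ne0$, the point $\bm q=0$ following by continuity. By Eq.~(\ref{MN}), ${\cal M}>0$ if $g=0$ or $P=0$. Otherwise we scale to $g=1$. The constraint ${\cal N}=0$ becomes $X_\perp\cdot P=-Q$, under which the minimum of $X_\perp\cdot HX_\perp$ is $Q^2/R$. The minimum of ${\cal M}$ is thus $Y+a(1+\tau^2)-2b\tau$. Transverse components of $\bm q$ only increase it, and minimization over $q_1$ gives
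\begin{equation}
\bar d\min{\cal M}=\bar dY+(1+\tau^2)\cos p-\sqrt{(1+\tau^2)^2\cos^2p+4\tau^2\sin^2p}.\label{minM}
\end{equation}
This is positive exactly when Eq.~(\ref{crit}) holds, which proves (i).

For (ii) and (iii) we take $\bm q=(q,0,\dots,0)$. Eliminating $X_\perp$ from ${\cal M}-\omega{\cal N}$ leaves
\begin{equation}
K+a\tau^2-\omega^2R-2g(b\tau+\omega Q)+ag^2 .
\end{equation}
For $\omega=O(q)$, elimination of $P$ with Eq.~(\ref{split}) gives $a=sb^2+(\omega+\lambda b)^2/\kappa+O(q^4)$. For $\sigma\neq s$ we find
\begin{equation}
\omega=\frac{q\sin p}{\bar d}\left[\lambda\pm\sqrt{\kappa(\sigma-s)}\right]+O(q^3),\label{sound}
\end{equation}
which proves (ii).

For (iii), let $\ell(\omega,q)$ be the lowest eigenvalue of ${\cal M}-\omega{\cal N}$, and let $\Lambda(q)$ be its maximum over real $\omega$. We have $\Lambda(0)=0$, and Eq.~(\ref{minM}) shows that $\Lambda<0$ for some $q$. Let $q_0$ be a boundary point of the set where $\Lambda<0$, and let $\omega_0$ be the maximizer there. If the eigenvalue $\ell(\omega_0,q_0)=0$ is simple, $\ell$ is analytic nearby. It has a double zero in $\omega$, since $\partial_\omega\ell=0$ and second-order perturbation theory gives $\partial_\omega^2\ell<0$. The two zeros persist at neighboring $q$ with $\Lambda<0$, where they cannot be real.

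In the spin channel this eigenvalue is always simple. Since $\epsilon_\pm\ge0$ and $\epsilon_++\epsilon_->0$, the matrix in the variables $(\xi,\eta)$ is irreducible with nonpositive off-diagonal elements, and the Perron-Frobenius theorem applies. In the density channel its simplicity is the assumption mentioned in (iii).

We can now identify the current criterion. A change of the field gives $\delta|0\rangle=H^{-1}(F\delta\phi+\hat L|0\rangle\delta\mu)$ and $\delta\psi=F\cdot\delta|0\rangle$. At fixed $n$, Eq.~(\ref{schi}) then yields $\epsilon\,\partial\psi/\partial\phi=s_\den/(1+s_\den)$. Together with $\phi=\epsilon\psi$ this means $\partial\ln\psi/\partial\ln\epsilon=s_\den$, and therefore
\begin{equation}
\frac{d}{dp}\bigl(\psi^2\sin p\bigr)=\psi^2\cos p\left(1-\frac{s_\den}{\sigma}\right).
\end{equation}
The boundary of Ref.~\cite{asaoka} is thus $\sigma=s_\den$. It tests one channel, and only at $q\to0$. By (ii), it overestimates the critical momentum $p_c$ whenever $s_\spn>s_\den$ on that boundary.

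\subsection{Phase diagram at strong coupling}

We take $U_0\to\infty$ at fixed $U_2/t$ and $n=1+\nu$ with $0<\nu<1$, so that each site holds one or two atoms. Let $u>1$ be the unique solution of
\begin{equation}
\frac{U_2}{\epsilon}=\frac{2(1-\nu)(u-1)(u+2)}{9u},\label{u}
\end{equation}
and put
\begin{equation}
\beta=\frac{u-1}{3},\quad \gamma=1+2\beta,\quad \rho=\frac{(1-\nu)(u^2+2)}{6\nu},\quad D=\gamma(1+\rho^2)+2\rho .
\end{equation}
The single-site calculation in Appendix~\ref{app:forms} gives
\begin{equation}
s_\den=\frac{2u(u-1)^2}{(u^2+2)^2},\qquad s_\spn=\frac{(\rho+\beta)^2}{D}.\label{sstrong}
\end{equation}

These two numbers determine the whole phase diagram. {\it For $1<n\le4/3$, every $U_2>0$, and every $d\ge2$, the flow is stable at all wave vectors if $\sigma>s_*\equiv\max(s_\den,s_\spn)$, and it is unstable if $\sigma<s_*$.} The instability follows from (ii). The stability follows from (i), because Eq.~(\ref{crit}) holds in both channels, as we prove in Appendix~\ref{app:ineq}. The boundary is therefore
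\begin{equation}
\cos p_c=\frac{\sqrt{(d-1)^2+8s_*(1+2s_*)}-(d-1)}{2(1+2s_*)},\label{pc}
\end{equation}
which reduces to $2s_*/(1+2s_*)$ for $d=2$. Equations (\ref{u})--(\ref{pc}) give $p_c$ against $U_2/t$ as an explicit curve with parameter $u$.

Appendix~\ref{app:ineq} also shows that $s_\spn\ge1/4>s_\den$ for $u\le4$ at these fillings. By Eq.~(\ref{u}), $u\le4$ means $U_2\le(1-\nu)\epsilon$. Since $\epsilon>2t(d-1)$, the spin mode becomes unstable strictly before the current maximum whenever
\begin{equation}
0<U_2\le2(d-1)(2-n)\,t .
\end{equation}
Table~\ref{tab} shows the size of the effect for $n=1.2$. For $U_2/t\to\infty$ the ratio $s_\spn/s_\den$ tends to $3/4$, so the current criterion is exact at large $U_2/t$.

\begin{table}
\caption{Critical momentum and position of the current maximum for $d=2$, $n=1.2$, and $U_0=\infty$, from Eqs.~(\ref{u})--(\ref{pc}). The spin and density thresholds cross near the last entry.}\label{tab}
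\begin{ruledtabular}
\begin{tabular}{lcccc}
$U_2/t$ & $0^+$ & 1.07 & 2.28 & 4.7\\ \hline
$p_c/\pi$ & 0.344 & 0.330 & 0.361 & 0.42\\
Current maximum, $p/\pi$ & 0.500 & 0.427 & 0.400 & 0.42
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Phase diagrams at other fillings}

We now allow finite $U_0$ and consider the neighborhood of the Mott lobe with $N$ atoms per site. As $\phi\to0$, the state $|0\rangle$ tends to a state $|N\rangle$. It is a singlet for even $N$ and has $S=1$, $S_z=0$ for odd $N$. Let $W_{\pm,S}$ be the weights of spin $S$ in $\hat a_z^\dagger|N\rangle$ and $\hat a_z|N\rangle$, and let $E_{\pm,S}>0$ be the corresponding excitation energies of $\hat h$. The weights are known \cite{tsuchiya}. For even $N$ they are $W_{+,1}=(N+3)/3$ and $W_{-,1}=N/3$, and for odd $N$
\begin{equation}
W_{+,0}=\frac{N+1}{3},\quad W_{-,0}=\frac{N+2}{3},\quad W_{+,2}=\frac{4(N+4)}{15},\quad W_{-,2}=\frac{4(N-1)}{15}.
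\end{equation}
With $M_j=\sum_{\pm,S}(\pm1)^{j+1}W_{\pm,S}/E_{\pm,S}^{\,j}$, the local energy is
\begin{equation}
E_0=E_0|_{\phi=0}-M_1\phi^2+C\phi^4+O(\phi^6).
\end{equation}
Differentiation gives
\begin{equation}
\psi=M_1\phi-2C\phi^3+O(\phi^5),\qquad n-N=M_2\phi^2+O(\phi^4).\label{exp}
\end{equation}
The edge of the lobe is $\epsilon M_1=1$, and its tip is the point where also $M_2=0$.

At $\phi=0$ the maximum in Eq.~(\ref{schi}) is easy to evaluate, because $H$ remains gapped on the subspace $Q=0$. In the density channel, $F$ has components $\sqrt{W_{\pm,S}}$ and $X_0$ is proportional to $\pm\sqrt{W_{\pm,S}}/E_{\pm,S}$. For even $N$ the spin channel has the same vectors, up to the sign of one basis state. For odd $N$, $X_0$ instead points along $\hat L|N\rangle$, the partner of $|N\rangle$ in the spin triplet, and the constraint $Q=0$ simply removes this state. The vector $F$ then contains only quintets, with weights $3W_{\pm,2}/4$ by the Clebsch-Gordan coefficients. We obtain
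\begin{equation}
s_\den=\frac{M_1M_3}{M_2^2}-1,\qquad
s_\spn=\begin{cases}s_\den & (N\text{ even}),\\[2pt] \dfrac{M_\perp}{M_1-M_\perp} & (N\text{ odd}),\end{cases}\label{edge}
\end{equation}
where $M_\perp=\frac34\sum_\pm W_{\pm,2}/E_{\pm,2}<M_1$.

\subsubsection{Commensurate case}

Let $n=N$, fix $U_2/U_0$, and suppose that the transition at the tip $U_0=U_{0c}$ is continuous, in the sense that $C>0$. {\it For $U_0$ sufficiently close to $U_{0c}$, the flow is stable at all wave vectors whenever $\sigma>s_\den$.} The current criterion is therefore exact there for both parities.

To show this we derive a sufficient condition for Eq.~(\ref{crit}). Equation (\ref{split}) gives $|\tau|\le\sqrt{sK}+|\lambda Q|$, so $\tau^2\le Y(s+\lambda^2R)$ by the Cauchy-Schwarz inequality. If $\Delta$ is the lowest eigenvalue of $H$ in the channel, then $R\le(Y+\tau^2)/\Delta^2$. Since $k^2>\sigma$, Eq.~(\ref{crit}) holds if
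\begin{equation}
\sigma>\max(s,\lambda^2/\Delta^2).\label{suff}
\end{equation}

In the density channel, $n=N$ forces $M_2=O(\phi^2)$. Equation (\ref{exp}) gives
\begin{equation}
\chi_{11}=\epsilon\,\partial_\phi\psi|_\mu=1-4\epsilon C\phi^2+O(\phi^4),\qquad \chi_{12}=\frac{\epsilon}{2\phi}\,\partial_\phi n|_\mu=O(\phi^2),
\end{equation}
while $\chi_{22}$ and $\Delta$ have positive limits. Thus $K>0$, $s_\den\simeq1/(4\epsilon C\phi^2)$ diverges, and $\lambda/\Delta$ stays bounded. Equation (\ref{suff}) reduces to $\sigma>s_\den$.

In the spin channel at odd $N$, $s_\spn$ is bounded by Eq.~(\ref{edge}), and second-order perturbation theory gives $\Delta\simeq(M_1-M_\perp)\phi^2$. Equation (\ref{schi}) with $\chi_{11}<1$ and $\chi_{22}\ge|X_0|^4$ gives $\lambda^2\le(1+s)/|X_0|^4=O(\phi^4)$. The right-hand side of Eq.~(\ref{suff}) is therefore bounded and lies below $s_\den$.

At even $N$, a complex vector field $\bm\phi$ produces the quartic energy $C|\bm\phi|^4+C'|\bm\phi^*\times\bm\phi|^2$. The responses to real and imaginary transverse fields then differ by $1-\chi_{11}\simeq4\epsilon C'\phi^2$. Because $\tau^2\le K/(1-\chi_{11})$, Eq.~(\ref{crit}) holds for $\sigma>s_\den$ provided that $C'>C$. The same comparison orders the two thresholds of Ref.~\cite{yamashika}. We prove in Appendix~\ref{app:quartic} that $C'>C$ for every even $N$ and every $U_2/U_0$, which completes the argument.

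\subsubsection{Incommensurate case}

Away from the tip, Eq.~(\ref{edge}) gives the long-wavelength thresholds of a lightly doped Mott insulator for arbitrary $U_0$ and $U_2$. It shows a new parity effect. Above a singlet background, the three spin states of a carrier share one band, and the two thresholds coincide. Above an odd background, the motion of a carrier depends on the orientation of the local spins, and the thresholds split.

The spin threshold can be the lower one for $^{23}$Na, for which $U_2/U_0\simeq0.04$. Take $N=1$, $U_0=25U_2$, and $\mu=20U_2$, which lies on the upper edge. Then
\begin{equation}
(E_{+,0},E_{+,2},E_{-,0})=(3,6,20)\,U_2,\qquad s_\spn=\frac{30}{59}\simeq0.508,\qquad s_\den\simeq0.299 .
\end{equation}
For $d=3$, the condition $\sigma=s_\spn$ corresponds to $p\simeq0.379\pi$ and $U_0/t\simeq58.6$. At the same $U_0/t$, the current criterion gives $0.421\pi$.

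The current criterion in fact fails at every noninteger filling $n=N+\nu>1$. To see this, set $U_0=\infty$ and $U_2=0$. The state $|0\rangle$ then contains only $z$ atoms, with probabilities $1-\nu$ and $\nu$ for $N$ and $N+1$ atoms. In the density channel $F\parallel X_0$, so $s_\den=0$, and $\chi_{11}=(1-2\nu)^2<1$. In the spin channel only the two states with one $x$ atom and no $y$ atom matter. On these states
\begin{equation}
H=\epsilon\begin{pmatrix}(N+1)\nu&-\sqrt{N(N+1)\nu(1-\nu)}\\-\sqrt{N(N+1)\nu(1-\nu)}&(N+1)(1-\nu)\end{pmatrix},
\end{equation}
$F=(0,\sqrt{1-\nu})$, and $\hat L|0\rangle=(\sqrt{N(1-\nu)},\sqrt{(N+1)\nu})$. The vector $P=(-\sqrt{(N+1)\nu},\sqrt{N(1-\nu)})$ has $Q=0$, $\tau^2=\epsilon N(1-\nu)^2$, and $K=\epsilon n^2$. Hence
\begin{equation}
s_\den\to0,\qquad s_\spn\to\frac{N(N+1-n)^2}{n^2}\qquad(U_2/t\to0,\ U_0/t\to\infty).\label{allN}
\end{equation}

The self-consistent solution is nondegenerate and depends continuously on $U_2$ and $1/U_0$. For small $U_2>0$ and large finite $U_0$, the current maximum therefore approaches $\pi/2$, whereas (ii) gives an instability a finite distance below it. For example, the spin threshold tends to $\arccos(2/3)\simeq0.268\pi$ for $d=2$ and $n\to1^+$.

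This limit is singular. At $U_2=0$ we have $V_-=0$ in the spin channel, so $\xi$ and $\eta$ decouple and the spin frequencies are real, in agreement with Ref.~\cite{hui}. An arbitrarily weak spin mixing couples them and lowers $p_c$ by a finite amount. The effect is absent for $n<1$. The particle-hole symmetry of the diagrams observed in Ref.~\cite{asaoka} thus does not extend to this regime.

\subsection{Density and spin modulation}

The unstable spin mode has odd $n_x$ and carries no density modulation at linear order. Its amplitude $g$ tilts the polar axis, and $Q$ measures the magnetization along $y$. For $U_0=\infty$ and $1<n<2$, Eq.~(\ref{sound}) and Appendix~\ref{app:forms} give its growth rate at small $q$:
\begin{equation}
\mathrm{Im}\,\omega\simeq4t(1-\nu)(1+\beta)\,|q|\sin p\,\sqrt{\frac{\beta(1+\beta)(s_\spn-\sigma)}{D}} .
\end{equation}
No magnetic field is needed. A time evolution that starts with $S_z=0$ on every site keeps this property, so it shows the instability only if a transverse perturbation is seeded.

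Finally, we show that the density channel can become unstable at a finite wave number well before either long-wavelength threshold. {\it Let $U_0=\infty$ and $3/2<n<2$. If}
\begin{equation}
\frac{1-\cos p}{d-1+\cos p}>\frac{(2-n)(4n-5)}{(2n-3)^2},\label{res}
\end{equation}
{\it the flow is unstable for all sufficiently small $U_2>0$.} Thus $p_c\to0$ when first $U_2\to0^+$ and then $n\to2^-$, although both thresholds obtained from Eq.~(\ref{allN}) tend to $\pi/2$.

In the density variables of Appendix~\ref{app:forms}, with $X_\perp=g'X_1$ and $\Omega=c_0\omega$, Eq.~(\ref{MN}) becomes
\begin{equation}
{\cal M}-\omega{\cal N}=g'^2+K+a(g^2+\tau^2)-2bg\tau-2\Omega(g\tilde Q+g'\tilde R).
\end{equation}
At $U_2=0$ it separates into two blocks. The block $(g',v)$ describes a local spin excitation of a doubly occupied site. It has a mode with $\Omega=1-\nu$, $g'=-v$, and ${\cal N}>0$. The block $(g,\tilde Q)$ describes the phonon. It has a mode with $g\tilde Q<0$, hence ${\cal N}<0$, and
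\begin{equation}
\Omega=lb-\sqrt{a\,[4\nu(1-\nu)+al^2]}\ \ge\ l(b-a)-\frac{2\nu(1-\nu)}{l},\qquad l=2\nu-1 .
\end{equation}
This frequency vanishes at $q=0$. At $q=-p$ we have $b-a=(1-\cos p)/\bar d$, and Eq.~(\ref{res}) makes it exceed $1-\nu$. The two modes therefore cross at some $q$ with $b>0$.

To first order in $\sqrt{s_\den}\propto U_2$, the term that couples them at the crossing is
\begin{equation}
2\sqrt{s_\den}\;v\,\bigl[(1+\nu-al)\tilde Q-bg\bigr].
\end{equation}
It does not vanish, because $a\le1$, $b>0$, and $g\tilde Q<0$. Two modes of opposite norm with a coupling $\Gamma$ obey $(\Omega-\Omega_1)(\Omega-\Omega_2)+\Gamma^2=0$, the familiar Krein collision \cite{mackay}. The frequencies at the crossing are thus complex, with a growth rate proportional to $U_2$.

\section{Summary}

We reduced the linear stability of a polar flow in the Gutzwiller theory of the $S=1$ BHM to the single-site inequality (\ref{crit}). It confirms the current criterion near every continuous Mott transition at integer filling. At noninteger fillings above one, strong repulsion and weak spin mixing make a spin mode unstable while the current is still increasing. We obtained the exact phase boundary for $U_0=\infty$ and $1<n\le4/3$, and closed forms for both long-wavelength thresholds on the edges of all Mott lobes. The thresholds split only on odd lobes. Just below $n=2$, a resonance between the phonon and a local spin excitation can destroy an arbitrarily slow flow.

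Equations (\ref{edge}), (\ref{allN}), and (\ref{res}) provide upper bounds on $p_c$, and we have not shown that these bounds are always attained. The failures that we establish occur at small $U_2/U_0$, so they do not contradict the curves computed for $U_2/U_0=0.3$ in Ref.~\cite{asaoka}. All statements concern the linearized Gutzwiller dynamics. Intersite correlations lie outside it and may in particular broaden the local excitation involved in the resonance.

\appendix

\section{The single-site forms at infinite repulsion}\label{app:forms}

Let $|x\rangle,|y\rangle,|z\rangle$ be the one-atom states. The vector $\Phi=\hat a_z^\dagger|z\rangle$ has components $\sqrt{2/3}$ on the singlet and $\sqrt{4/3}$ on the $S_z=0$ quintet state. We use the quintet diagonal element of $H$ as the energy unit. The block of $H$ on these two states is then $\hat E=\mathrm{diag}(1/u,1)$, with $3U_2=1-1/u$. Put $m_j=\Phi\cdot\hat E^{-j}\Phi=2(u^j+2)/3$. The equation $H|0\rangle=0$ fixes the one-atom diagonal element to be $\phi^2m_1$. Together with the filling and self-consistency it gives
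\begin{equation}
|0\rangle=\sqrt{1-\nu}\,\bigl(|z\rangle+\phi\hat E^{-1}\Phi\bigr),\qquad \phi^2m_2=\frac{\nu}{1-\nu},\qquad \epsilon(1-\nu)m_1=1 .
\end{equation}
These relations yield Eq.~(\ref{u}), $m_1=2(1+\beta)$, and $\rho=1/(4\phi^2)$. Each channel is two-dimensional. If $X_1$ completes $X_0$ to an $H$-orthonormal basis, then $R=(X_1\cdot P)^2$, and
\begin{equation}
Y=K+h^2,\qquad h=\frac{Q}{X_1\cdot P}.
\end{equation}

In the spin channel we use the basis $|x\rangle$, $\hat a_x^\dagger|z\rangle$, in which
\begin{equation}
H=\begin{pmatrix}\phi^2m_1&-\phi\\-\phi&1\end{pmatrix}>0,\qquad V_+=\sqrt{1-\nu}\,(0,1),\qquad V_-=\sqrt{1-\nu}\,(2\beta\phi,0).
\end{equation}
Thus $X_0=(1/\phi,2)/\sqrt{m_1}$ and $X_1=(1/\phi,-2\beta)/\sqrt{\gamma m_1}$. For $P=\sqrt{m_1}\,(y_1/2\phi,\,y_2)$ we find
\begin{align}
\tau&=y_2-\beta y_1, & K&=\gamma(y_1^2+y_2^2)-2y_1y_2,\nonumber\\
Q&=2(\rho y_1+y_2), & X_1\cdot P&=2(\rho y_1-\beta y_2)/\sqrt\gamma .
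\end{align}
Setting $Q=0$ gives $s_\spn$ in Eq.~(\ref{sstrong}). With $v=[(\gamma\rho+1)y_2-(\gamma+\rho)y_1]/\sqrt D$, comparison of coefficients gives
\begin{equation}
K=v^2+\kappa Q^2,\qquad \tau=\sqrt{s_\spn}\,v+\lambda Q,\qquad \lambda X_1\cdot P=r_1\tau-r_2v,\label{spinform}
\end{equation}
where
\begin{align}
\kappa&=\frac{\beta(1+\beta)}{D}, & \lambda&=\frac{(1+\beta)[1+(1-2\beta)\rho]}{2D},\nonumber\\
r_1&=\frac{\gamma\rho^2+(1-\beta)\rho-\beta\gamma}{\sqrt\gamma\,D}, & r_2&=\frac{\rho-\beta^2}{\sqrt{\gamma D}} .
\end{align}

In the density channel, let $e_1=\hat E^{-1}\Phi/\sqrt{m_1}$ and complete it to an $\hat E$-orthonormal pair $e_1,e_2$ with $e_1\cdot e_2\ge0$. Then $X_0=\Pi e_1$ and $X_1=\Pi e_2$. We have $e_1\cdot e_1=m_2/m_1$. The relation $e_1e_1^T+e_2e_2^T=\hat E^{-1}$ shows that the Gram determinant of the pair is $u$ and that $e_1\cdot e_2=\sqrt s\,m_2/m_1$, where
\begin{equation}
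s=\frac{m_1m_3}{m_2^2}-1=\frac{2u(u-1)^2}{(u^2+2)^2}.
\end{equation}
After projection with $\Pi$, the Gram matrix of $X_0,X_1$ is
\begin{equation}
c_0\begin{pmatrix}1&\sqrt s\\ \sqrt s&s+T\end{pmatrix},\quad c_0=\frac{(1-\nu)m_2}{m_1},\quad T=\frac{T_0}{1-\nu},\quad T_0=\frac{u(u+2)^2}{(u^2+2)^2}.
\end{equation}
For $P=y_1X_0+y_2X_1$, write $Q=c_0\tilde Q$ and $X_1\cdot P=c_0\tilde R$. Then
\begin{equation}
\tilde Q=y_1+\sqrt s\,y_2,\quad \tilde R=\sqrt s\,\tilde Q+Ty_2,\quad \tau=y_1-2\nu\tilde Q,\quad K=y_1^2+y_2^2-\tau^2 .
\end{equation}
With $v=2\nu\sqrt s\,\tilde Q-y_2$ and $\tilde\lambda=1-2\nu(1+s)$, these become
\begin{equation}
K=v^2+2\nu(1+\tilde\lambda)\tilde Q^2,\qquad \tau=\sqrt s\,v+\tilde\lambda\tilde Q,\qquad \tilde R=r_1\tilde Q-Tv .\label{denform}
\end{equation}
This identifies $s$ with $s_\den$. It also gives $\tilde\lambda\tilde R=r_1\tau-r_2v$, where
\begin{equation}
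r_1=\sqrt s\,(1+2\nu T),\qquad r_2=r_1\sqrt s+\tilde\lambda T=s+(1-2\nu)T .
\end{equation}

\section{Stability at all wave vectors}\label{app:ineq}

We first prove an elementary inequality. Suppose that real numbers satisfy
\begin{equation}
\tau=\sqrt s\,v+w,\qquad w=h(r_1\tau-r_2v),\qquad Y\ge v^2+h^2+\zeta w^2,\qquad Y>0,\label{lem}
\end{equation}
with $r_1,r_2,\zeta\ge0$ and $k^2\ge\sigma>s\ge0$. Suppose also that
\begin{enumerate}
\item[(a)] $r_1^2\le s(1+2\zeta)$,
\item[(b)] $\zeta=0$ or $r_2\ge r_1\sqrt s$,
\item[(c)] $r_2\le k(1+\delta)$, where $\delta=\sqrt{1-s/\sigma}$.
\end{enumerate}
We claim that Eq.~(\ref{crit}) holds.

We may assume $\tau\ne0$ and, after reversing the signs of $v,w,\tau$ if necessary, $v\ge0$. Put $Y_0=v^2+h^2>0$ and $Z^2=\tau^2+2\zeta w^2>0$. The right-hand side of Eq.~(\ref{crit}) is at least
\begin{equation}
B=Y_0\bigl[\sigma(1+Z^2)+k^2Y_0\bigr],
\end{equation}
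so it suffices to show $\tau^2<B$. There are four cases.

If $0<\tau\le\sqrt s\,v$, the bound is immediate.

If $\tau>\sqrt s\,v$ and $h>0$, then $0<w\le\tau$. The positive number $r_1\tau-r_2v$ is at most $r_1\tau$, and by (b) it is at most $r_1w$ when $\zeta>0$. By (a) its square is at most $sZ^2$. The Cauchy-Schwarz inequality gives $\tau^2\le sY_0(1+Z^2)<B$.

If $\tau>\sqrt s\,v$ and $h<0$, then $\tau\le\sqrt s\,v+r_2|h|v$.

If $\tau<0$, then $h>0$ and $|\tau|\le|w|=h(r_1|\tau|+r_2v)$. By (a), $r_1^2\tau^2\le sZ^2$, so $|\tau|\le\sqrt s\,hZ+r_2hv$.

In the last two cases set $(\vartheta,Z')=(v^2/Y_0,1)$ and $(h^2/Y_0,Z)$, respectively. The Cauchy-Schwarz inequality gives
\begin{equation}
\tau^2\le\left[\frac s\sigma\vartheta+\frac{r_2^2}{k^2}\vartheta(1-\vartheta)\right]Y_0\bigl(\sigma Z'^2+k^2Y_0\bigr).
\end{equation}
By (c), the square bracket is at most $1-[1-(1+\delta)\vartheta]^2\le1$. Since $Z'^2<1+Z^2$, the claim follows.

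We now apply it for $\nu\le1/3$ and $\sigma>\max(s_\den,s_\spn)$. In this range
\begin{equation}
\rho\ge1+2\beta+3\beta^2,\qquad 1-4s_\den=\frac{(u^2-4u+2)^2+8u}{(u^2+2)^2}>0 .\label{bounds}
\end{equation}
For $u\le4$, that is $\beta\le1$, the function $4(\rho+\beta)^2-D$ equals $4\beta(1+\beta)$ at $\rho=1$ and increases for $\rho\ge1$. Hence $s_\spn\ge1/4$ for $u\le4$.

In the spin channel, Eq.~(\ref{spinform}) gives Eq.~(\ref{lem}) with $w=\lambda Q$ and $\zeta=0$. Equation (\ref{bounds}) implies $r_2\ge0$. It also implies $r_1\ge0$, since $\gamma\rho^2\ge2\beta\rho\ge\beta\rho+\beta\gamma$. We apply the Cauchy-Schwarz inequality to $(\rho,-\beta)$ and $(\rho,1)$ in the metric $\bigl(\begin{smallmatrix}\gamma&1\\1&\gamma\end{smallmatrix}\bigr)$ and obtain
\begin{equation}
[\gamma\rho^2+(1-\beta)\rho-\beta\gamma]^2\le D\,[\gamma(\rho^2+\beta^2)-2\beta\rho]\le\gamma D(\rho+\beta)^2 .
\end{equation}
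This is (a). Condition (c) follows from $r_2^2\le\rho^2/D\le s_\spn<k^2$.

In the density channel, $s<1/4$ gives $1/6\le\tilde\lambda\le1-2\nu$. In particular $K>0$, and (b) holds. Equation (\ref{denform}) gives Eq.~(\ref{lem}) with $w=\tilde\lambda\tilde Q$ and $\zeta=2\nu(1+\tilde\lambda)/\tilde\lambda^2$. We note that
\begin{equation}
r_2\le T_0+s=\frac{3u}{u^2+2}\le\frac{3}{\sqrt8}<\frac76 .
\end{equation}
Condition (a) is equivalent to $\tilde\lambda^2T(1+\nu T)\le1+\tilde\lambda$. It follows from
\begin{equation}
\tilde\lambda T\le T_0<\tfrac76\le1+\tilde\lambda,\qquad \tilde\lambda(1+\nu T)\le1-2\nu+\nu T_0\le1 .
\end{equation}
For $u\ge4$, condition (c) follows from Eq.~(\ref{sk}) and
\begin{equation}
s+\frac14-\frac{9u^2}{(u^2+2)^2}=\frac{u^2(u+12)(u-4)+8u+4}{4(u^2+2)^2}>0 .
\end{equation}
For $u\le4$ we have $\sigma>s_\spn\ge1/4$. Then $k^2>1/2$, and Eq.~(\ref{bounds}) gives $\delta^2\ge1-4s\ge2u^2/(u^2+2)^2$. Therefore
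\begin{equation}
k(1+\delta)\ge\frac{u^2+2+\sqrt2\,u}{\sqrt2\,(u^2+2)}\ge\frac{3u}{u^2+2}\ge r_2 .
\end{equation}
Equation (\ref{crit}) thus holds in both channels.

\section{The quartic coefficients at even filling}\label{app:quartic}

For a unit field, the fourth-order energy is $C$ in the polar orientation $\bm\phi=(0,0,1)$ and $C+C'$ in the ferromagnetic orientation $\bm\phi=(1,i,0)/\sqrt2$. Write $E_\pm=E_{\pm,1}$ and $\bar M=\sum_\pm W_{\pm,1}/E_\pm^2$. Rayleigh-Schr\"odinger theory gives
\begin{equation}
C'-C=-M_1\bar M+\sum_m\frac{2w_m^{\rm P}-w_m^{\rm F}}{E_m}.
\end{equation}
Here $m=(n,S)$ runs over $(N\pm2,0)$, $(N\pm2,2)$, and $(N,2)$, with excitation energies $E_m>0$. The numbers $w_m^{\rm P,F}$ are the squared norms of the two-step amplitudes in the two orientations.

The amplitudes are proportional to $\bm\phi\cdot\bm\phi$ for the singlets, to the traceless part of $\bm\phi\bm\phi$ for $(N\pm2,2)$, and to the symmetric traceless part of $\bm\phi^*\bm\phi$ for $(N,2)$, up to complex conjugation. The ratios $w^{\rm F}/w^{\rm P}$ are therefore $0$, $3/2$, and $1/4$. The terms $(N\pm2,2)$ are nonnegative, and we drop them. The other weights are
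\begin{gather}
w^{\rm P}_{N+2,0}=\frac{(N+2)(N+3)}{9E_+^2},\qquad w^{\rm P}_{N-2,0}=\frac{N(N+1)}{9E_-^2},\nonumber\\
w^{\rm P}_{N,2}=\frac{4N(N+3)}{45}\left(\frac1{E_+}+\frac1{E_-}\right)^2,
\end{gather}
where $4N(N+3)/45$ is the variance of $\hat n_z$ in the singlet. The energies satisfy $E_{N+2,0}+E_{N-2,0}=4U_0$, $E_{N,2}=3U_2$, and $E_++E_-=U_0+2U_2\equiv E$.

At the tip, $M_2=0$ gives $E_+=E\sqrt{N+3}/\Sigma$ and $E_-=E\sqrt N/\Sigma$, with $\Sigma=\sqrt{N+3}+\sqrt N$. Then $M_1\bar M=2\Sigma^4/(9E^3)$. We bound the two singlet terms with the Cauchy-Schwarz inequality and $\sqrt{N+2}+\sqrt{N+1}\ge\Sigma$, and obtain
\begin{equation}
\frac{C'-C}{M_1\bar M}\ge-1+\frac{E}{4U_0}+\frac{7E}{30U_2}
=-\frac{17}{60}+\frac{U_2}{2U_0}+\frac{7U_0}{30U_2}
\ge\sqrt{\frac7{15}}-\frac{17}{60}>0 .
\end{equation}

\begin{thebibliography}{99}
\bibitem{wu} B. Wu and Q. Niu, Phys. Rev. A {\bf 64}, 061603(R) (2001).
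\bibitem{smerzi} A. Smerzi, A. Trombettoni, P. G. Kevrekidis, and A. R. Bishop, Phys. Rev. Lett. {\bf 89}, 170402 (2002).
\bibitem{fallani} L. Fallani {\it et al.}, Phys. Rev. Lett. {\bf 93}, 140406 (2004).
\bibitem{altman} E. Altman, A. Polkovnikov, E. Demler, B. I. Halperin, and M. D. Lukin, Phys. Rev. Lett. {\bf 95}, 020402 (2005).
\bibitem{polkov} A. Polkovnikov, E. Altman, E. Demler, B. Halperin, and M. D. Lukin, Phys. Rev. A {\bf 71}, 063613 (2005).
\bibitem{mun} J. Mun {\it et al.}, Phys. Rev. Lett. {\bf 99}, 150604 (2007).
\bibitem{saito} T. Saito, I. Danshita, T. Ozaki, and T. Nikuni, arXiv:1203.4890.
\bibitem{buonsante} P. Buonsante, L. Orefice, and A. Smerzi, arXiv:1306.2560.
\bibitem{ruostekoski} J. Ruostekoski and Z. Dutton, Phys. Rev. A {\bf 76}, 063607 (2007).
\bibitem{hui} H.-Y. Hui, R. Barnett, R. Sensarma, and S. Das Sarma, Phys. Rev. A {\bf 84}, 043615 (2011).
\bibitem{demler} E. Demler and F. Zhou, Phys. Rev. Lett. {\bf 88}, 163001 (2002).
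\bibitem{tsuchiya} S. Tsuchiya, S. Kurihara, and T. Kimura, Phys. Rev. A {\bf 70}, 043628 (2004).
\bibitem{kimura} T. Kimura, S. Tsuchiya, and S. Kurihara, Phys. Rev. Lett. {\bf 94}, 110403 (2005).
\bibitem{asaoka} R. Asaoka, H. Tsuchiura, M. Yamashita, and Y. Toga, Phys. Rev. A {\bf 93}, 013628 (2016).
\bibitem{yamashika} S. Yamashika, R. Yoshii, and S. Tsuchiya, Phys. Rev. A {\bf 103}, 043305 (2021).
\bibitem{katsura} H. Katsura and H. Tasaki, Phys. Rev. Lett. {\bf 110}, 130405 (2013).
\bibitem{krutitsky} K. V. Krutitsky and P. Navez, Phys. Rev. A {\bf 84}, 033602 (2011).
\bibitem{shinozaki} M. Shinozaki, S. Tsuchiya, S. Abe, T. Ozaki, and T. Nikuni, arXiv:1310.4930.
\bibitem{natu} S. S. Natu, J. H. Pixley, and S. Das Sarma, Phys. Rev. A {\bf 91}, 043620 (2015).
\bibitem{finsler} P. Finsler, Comment. Math. Helv. {\bf 9}, 188 (1937).
\bibitem{mackay} R. S. MacKay, in {\it Nonlinear Phenomena and Chaos}, edited by S. Sarkar (Adam Hilger, Bristol, 1986).
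\end{thebibliography}

\end{document}
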